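\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\iic}{\mathbb{P}_{\mathrm{IIC}}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\lrn}[1]{\stackrel{#1}{\leftrightarrow}}

\begin{document}

\title[The Alexander-Orbach conjecture has a short proof]{The Alexander-Orbach conjecture has a short proof in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kozma and Nachmias that random walk on the incipient infinite cluster of high-dimensional percolation has spectral dimension $\frac43$, exit time exponent $3$ and range exponent $\frac23$. We assume the same two-point function estimate and derive everything else from textbook facts. The main step bounds the probability of a long open simple path directly in terms of the subcritical susceptibility. This replaces the regeneration argument for the intrinsic one-arm exponent and makes the cluster size exponent unnecessary.
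\end{abstract}

\maketitle

\section{{\bf Introduction}}

The incipient infinite cluster (IIC) is the cluster of the origin in critical percolation on $\Z^d$, conditioned to reach a point that is then sent to infinity (see \S\ref{perc}). Run a simple random walk on it from the origin, and let $\p_n(0,0)$ be the probability that the walk is at the origin at time $n$. Alexander and Orbach \cite{AO} predicted that $\p_{2n}(0,0)=n^{-d_s/2+o(1)}$ with {\em spectral dimension} $d_s=4/3$. Kozma and Nachmias \cite{KN} proved this in high dimensions, and the purpose of this paper is to give a simpler proof of their theorem.

Let $\tau_r$ be the first time at which the walk is at distance $r$ from the origin in the graph metric of the cluster. Let $W_n$ be the set of vertices visited by time $n$, and let $E$ denote expectation over the walk alone.

\begin{theorem}[\cite{KN}]\label{main}
Let $d>6$ and suppose that the lattice satisfies the two-point function estimate \eqref{tpt}. This includes the nearest-neighbor lattice with $d\ge 11$ and all sufficiently spread-out lattices with $d>6$. Then for every IIC measure, almost surely,
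$$
\lim_{n\to\infty}\frac{\log \p_{2n}(0,0)}{\log n}=-\frac23,\qquad
\lim_{r\to\infty}\frac{\log E\tau_r}{\log r}=3,\qquad
\lim_{n\to\infty}\frac{\log |W_n|}{\log n}=\frac23,
$$
where the last limit holds for almost every trajectory of the walk.
\end{theorem}

Our main contribution is a new treatment of the intrinsic one-arm estimate, which the authors of \cite{KN} describe as the harder of their two key estimates. We prove it in a stronger form that is monotone in the configuration, and this also shortens the analysis of the IIC. We include proofs of the susceptibility bound and of the random walk estimates that we need, so that neither is a black box.

Before \cite{KN}, the conjecture was known on trees, by Kesten \cite{K} and Barlow and Kumagai \cite{BK}, and for spread-out oriented percolation with $d>6$, by Barlow, J\'arai, Kumagai and Slade \cite{BJKS}. More recently, scaling limits of large critical clusters and of the walk on them have been obtained under finer hypotheses and by much longer arguments \cite{BH,CCF}.

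\subsection{Anomalous diffusion}
All three exponents come from two geometric facts. A ball of radius $r$ in the IIC has about $r^2$ vertices, and the effective resistance from its center to its boundary is about $r$. By the second fact, a vertex well inside the ball is visited about $r$ times before the walk exits. So the walk exits after about $n=r^3$ steps. By then it has seen about $r^2=n^{2/3}$ vertices, and has spent a fraction of about $n^{-2/3}$ of its time at each.

\subsection{Percolation}\label{perc}
By a {\em lattice} we mean a connected, translation invariant graph on $\Z^d$ of finite degree $\Delta$. Under $\prob_p$ its edges are open independently with probability $p$. We omit the subscript when $p$ equals the critical probability $p_c$. We write $x\lr y$ if an open path joins $x$ to $y$, and $\C(x)$ for the set of such $y$. The {\em susceptibility} is $\chi(p)=\E_p|\C(0)|$.

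Throughout the paper we assume that $d>6$ and that the critical two-point function $T(x,y)=\prob(x\lr y)$ satisfies
\begin{equation}\label{tpt}
c\,(1+|x-y|)^{2-d}\le T(x,y)\le C\,(1+|x-y|)^{2-d}\qquad\text{for all }x,y\in\Z^d .
\end{equation}
This is also the hypothesis of \cite{KN}. It was proved by Hara, van der Hofstad and Slade \cite{HHS} for sufficiently spread-out lattices with $d>6$. For the nearest-neighbor lattice it is due to Hara \cite{Ha} when $d\ge19$ and to Fitzner and van der Hofstad \cite{FH} when $d\ge11$.

An {\em IIC measure} is a probability measure $\iic$ such that, along some sequence with $|x|\to\infty$,
\begin{equation}\label{iic}
\prob(A\mid 0\lr x)\longrightarrow\iic(A)
\end{equation}
for every event $A$ that depends on finitely many edges. The IIC is the open cluster of $0$ under $\iic$. Such measures exist by compactness. Van der Hofstad and J\'arai \cite{HJ} showed that in high dimensions the full limit exists, but we do not need this.

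\subsection{Intrinsic balls and long paths}
Write $x\lrn{r}y$ if $x$ and $y$ are joined by an open path with at most $r$ edges, and put
$$
B(r)=\{x:0\lrn{r}x\},\qquad \partial B(r)=B(r)\setminus B(r-1),
$$
with $\partial B(0)=\{0\}$. Let $L(v,r)$ be the event that some open simple path with $r$ edges starts at $v$, and put
$$
\ell_p(r)=\prob_p(L(0,r)),\qquad \ell(r)=\ell_{p_c}(r).
$$

\begin{theorem}\label{exp}
There is a constant $C$ such that for all $r\ge1$,
\begin{enumerate}
\item[(i)] \quad $\E|B(r)|\le Cr$,
\item[(ii)] \quad $\ell(r)\le C/r$.
\end{enumerate}
\end{theorem}

Part (i) is Theorem 1.2(i) of \cite{KN}. Shortest paths are simple, so part (ii) implies the one-arm bound $\prob(\partial B(r)\ne\emptyset)\le C/r$, and it does so in every subgraph of the lattice. That statement is Theorem 1.2(ii) of \cite{KN}.

\subsection{About the proof}
The shortest earlier route to Theorem \ref{main} that we know is that of \cite{KN}, combined with two later improvements. It starts from the bound $\chi(p)\le C/(p_c-p)$ of Aizenman and Newman \cite{AN}. From this Sapozhnikov \cite{S} deduces part (i) above. Hutchcroft \cite{Hu} deduces from it, using relative entropy, the cluster size bound $\prob(|\C(0)|\ge n)\le Cn^{-1/2}$ of Barsky and Aizenman \cite{BA}. The one-arm bound then follows by regeneration: a small cluster with a large radius has a thin level, and one explores up to the first such level and restarts in the remaining graph. The event $\{\partial B(r)\ne\emptyset\}$ is not monotone, so this is done for a supremum over all subgraphs, and it yields a quadratic recursion. Three further exploration arguments give the volume and resistance of the IIC, and the general theory of \cite{BJKS} finishes the proof.

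We work instead with the increasing event $L(0,r)$, for which
\begin{equation}\label{two}
\ell_p(2r)\le\frac{\chi(p)}{r}\,\ell_p(r)
\qquad\text{and}\qquad
\frac{d}{dp}\sqrt{\ell_p(r)}\le C\sqrt{\chi(p)} .
\end{equation}
The first inequality is one application of the BK inequality and the second is one application of Cauchy--Schwarz. Taking $p_c-p$ to be a large multiple of $1/r$, they give $f(2r)\le\frac12f(r)+C$ for $f(r)=\sqrt{r\ell(r)}$, which proves part (ii). The cluster size bound, the thin levels and the supremum over subgraphs are no longer needed. Monotonicity also reduces the resistance estimate to the BK inequality, and we explore a ball only once, up to a deterministic radius.

The closest earlier argument is that of van Engelenburg, Garban, Panis and Severo \cite{EGPS} for the {\em extrinsic} one-arm exponent. We take from them the plan of proving a contraction between two scales slightly below $p_c$ and then carrying it back to $p_c$. Their contraction requires a sharp estimate on a correlation length (see also \cite{PS}). Our observation is that for long paths it comes from the susceptibility alone. The second inequality in \eqref{two} is known. It is a case of an inequality of O'Donnell and Servedio \cite{OS}, whose entropic form, due to Dewan and Muirhead \cite{DM}, is the tool used in \cite{Hu,EGPS}. We prove it by the Cram\'er--Rao computation, applied to a statistic familiar from \cite{AKN}.

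The remaining steps adapt known ideas. The overall scheme and the conditioning in Lemma \ref{transfer} come from \cite{KN}, where \eqref{sqrt} is essentially Lemma 2.5. The cutsets in Lemma \ref{res} are a version of the lanes of Nachmias and Peres \cite{NP}. The proof of part (i) is Sapozhnikov's, and \S\ref{sec:chi} is a condensed form of the argument of \cite{AN}. Theorem \ref{RW} is a version of results in \cite{BJKS,KM} that keeps only the exponents, which is why it has a short proof. The mechanism behind it is standard for strongly recurrent graphs; see the discussion in \cite{L}.

\subsection{Organization and notation}\label{notation}
In \S\ref{sec:AO} we deduce Theorem \ref{main} from Theorem \ref{exp}, which is proved in \S\ref{sec:exp}. Radii are integers. The letters $c$ and $C$ denote positive constants that depend only on the lattice and may change from line to line.

Besides \eqref{tpt} we use the following standard facts about percolation; see \cite{G}.
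\begin{itemize}
\item We have $0<p_c<1$, and $\chi(p)<\infty$ for $p<p_c$ \cite{M,AB}.
\item {\em The BK inequality.} Let $A_1,\dots,A_k$ be events asserting the existence of certain finite open paths, and let $A_1\circ\dots\circ A_k$ be the event that these paths can be chosen edge-disjoint. Then $\prob_p(A_1\circ\dots\circ A_k)\le\prod_i\prob_p(A_i)$.
\item {\em Russo's formula} \cite[(2.28)]{G}. For an increasing event $A$, the lower right derivative of $\prob_p(A)$ in $p$ is at least the expected number of pivotal edges.
\end{itemize}
We also use three facts about the effective resistance $\rho$ in a finite connected graph with unit resistances; see \cite[Chapter 2]{LP}.
\begin{itemize}
\item $\rho$ is a metric, and it is at most the graph distance.
\item An excursion of the walk from $u$ visits a given vertex $v\ne u$ with probability $1/(\deg(u)\rho(u,v))$.
\item {\em The Nash-Williams inequality.} If $\Pi_j$ are disjoint sets of edges, each separating $u$ from $v$, then $\rho(u,v)\ge\sum_j|\Pi_j|^{-1}$.
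\end{itemize}

\section{{\bf From Theorem \ref{exp} to the Alexander-Orbach Conjecture}}\label{sec:AO}

Let $R(r)$ be the effective resistance between $0$ and $\partial B(r)$ in the graph of open edges, with $R(r)=\infty$ if $\partial B(r)$ is empty. We use the notation $B(r)$, $\partial B(r)$ and $R(r)$ also for a fixed graph with a root $0$. The following deterministic statement is proved at the end of the section.

\begin{theorem}\label{RW}
Suppose that an infinite connected rooted graph has degrees at most $\Delta$ and satisfies
\begin{equation}\label{cond}
|B(r)|=r^{2+o(1)}\qquad\text{and}\qquad R(r)\ge r^{1-o(1)} .
\end{equation}
Then simple random walk on it satisfies the three limits of Theorem \ref{main}.
\end{theorem}

To verify \eqref{cond} we compare $\iic$ with $\prob$. For $j\ge1$, explore the cluster of $0$ level by level, revealing the states of all edges that touch $B(j-1)$. This exploration has finitely many outcomes, and each outcome is the event that the edges touching a certain finite set have prescribed states. Let $\F_j$ be the algebra generated by these outcomes. Then $\F_j\subset\F_{j+1}$, and $B(0),\dots,B(j)$ and $R(j)$ are $\F_j$-measurable.

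\begin{lemma}\label{transfer}
For every $j\ge1$ and every $A\in\F_j$,
\begin{align}
\iic(A)&\le C\,\E\big[|\partial B(j)|\,\one_A\big],\label{bias}\\
\iic(A)&\le C\sqrt{j\,\prob(A)} .\label{sqrt}
\end{align}
\end{lemma}

\begin{proof}[{\bf Proof}]
For \eqref{bias} we may assume that $A$ is a single outcome, so that $B(j-1)$ and $\partial B(j)$ are fixed sets on $A$. Let $x$ lie outside both. After its last visit to $B(j-1)$, an open path from $0$ to $x$ steps to some $y\in\partial B(j)$ and then uses only unrevealed edges. These edges are independent of $A$, so
$$
\prob(A,\,0\lr x)\le\prob(A)\sum_{y\in\partial B(j)}T(y,x).
$$
By \eqref{tpt} we have $T(y,x)\le C\,T(0,x)$ once $|x|\ge2|y|$. Dividing by $T(0,x)$ and using \eqref{iic} gives \eqref{bias}.

Next, if $x,y\in B(r)$, then the paths from $0$ to $x$ and to $y$ in a breadth-first spanning tree of $B(r)$ part at some vertex $z$, and $\{0\lrn{r}z\}\circ\{z\lrn{r}x\}\circ\{z\lrn{r}y\}$ occurs. Summing the BK inequality over $x,y,z$ and using Theorem \ref{exp}(i), we get
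$$
\E\big[|B(r)|^2\big]\le\big(\E|B(r)|\big)^3\le Cr^3 .
$$
An event $A\in\F_j$ belongs to each of $\F_{j+1},\dots,\F_{2j}$. Adding the corresponding $j$ instances of \eqref{bias} and applying Cauchy--Schwarz gives
\[
j\,\iic(A)\le C\,\E\big[|B(2j)|\,\one_A\big]\le C\sqrt{j^3\,\prob(A)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{vol}
For all $r\ge1$ and $\lambda\ge1$,
$$
\iic\big(|B(2r)|\ge\lambda r^2\big)\le C\lambda^{-1/2}
\qquad\text{and}\qquad
\iic\big(|B(2r)|\le r^2/\lambda\big)\le C\lambda^{-1}.
$$
\end{lemma}

\begin{proof}[{\bf Proof}]
By Theorem \ref{exp}(i) and Markov's inequality, the first event has $\prob$-probability at most $C/(\lambda r)$, so \eqref{sqrt} gives the first bound.

For the second put $n=r^2/\lambda$. If $|B(2r)|\le n$ then $|B(j)|\le n$ for all $j\le2r$, so \eqref{bias} gives
$$
r\,\iic\big(|B(2r)|\le n\big)\le C\,\E\sum_{j=r+1}^{2r}|\partial B(j)|\,\one_{\{|B(j)|\le n\}} .
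$$
The sum is at most $n$, because the levels that contribute to it are disjoint subsets of one ball with at most $n$ vertices. It vanishes unless $L(0,r)$ occurs. By Theorem \ref{exp}(ii), the right-hand side is therefore at most $Cn\,\ell(r)\le Cr/\lambda$.
\end{proof}

\begin{lemma}\label{res}
For all $r\ge1$ and $\lambda\ge1$,
$$
\iic\big(R(2r)\le r/\lambda\big)\le C\lambda^{-1/2}.
$$
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $U$ be the set of vertices $v$ for which $\{0\lrn{r}v\}\circ L(v,r)$ occurs. By the BK inequality and Theorem \ref{exp},
$$
\E|U|\le\E|B(r)|\cdot\ell(r)\le C .
$$
For $0\le j<r$ let $\Pi_j$ be the set of open edges between $U\cap\partial B(j)$ and $\partial B(j+1)$. These sets are disjoint and contain at most $\Delta|U|$ edges in total.

Each $\Pi_j$ separates $0$ from $\partial B(2r)$. Indeed, take an open simple path from $0$ to $\partial B(2r)$ and let $v$ be its last vertex in $B(j)$. Then $v\in\partial B(j)$ and the next vertex is in $\partial B(j+1)$. The part of the path from $v$ onwards has more than $r$ edges, and none of them has both ends in $B(j)$. It is therefore edge-disjoint from a shortest open path between $0$ and $v$, and so $v\in U$.

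If $\partial B(2r)\ne\emptyset$, the Nash-Williams and Cauchy--Schwarz inequalities now give
$$
R(2r)\ge\sum_{j=0}^{r-1}\frac1{|\Pi_j|}\ge\frac{r^2}{\Delta|U|} .
$$
Hence $\prob(R(2r)\le r/\lambda)\le\prob(|U|\ge\lambda r/\Delta)\le C/(\lambda r)$, and \eqref{sqrt} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Taking $A=\{\partial B(j)=\emptyset\}$ in \eqref{bias} shows that the IIC is almost surely infinite. Apply Lemmas \ref{vol} and \ref{res} with $r=2^k$ and $\lambda=k^3$. The bounds are summable in $k$, so by the Borel--Cantelli lemma \eqref{cond} holds almost surely along powers of $2$. It then holds along all integers, since $|B(r)|$ and $R(r)$ are nondecreasing in $r$. Now apply Theorem \ref{RW}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{RW}}]
Write $P$ for the law of the walk started at $0$. Up to time $\tau_r$ we may view it as a walk on the finite graph obtained from $B(r)$ by gluing $\partial B(r)$ into one vertex $z$. Let $\rho$ be the effective resistance in this graph, so that $\rho(0,z)=R(r)$. For $y\in B(r-1)$ let $N_y$ be the number of visits to $y$ before $\tau_r$. Given $N_y>0$, this number is geometric with mean $\deg(y)\rho(y,z)\le2\Delta r$. Thus
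\begin{equation}\label{upper}
EN_y\le2\Delta r\qquad\text{and}\qquad E\tau_r\le2\Delta r|B(r)|=r^{3+o(1)} .
\end{equation}

Fix $\eps\in(0,\frac12)$, put $s=\lfloor r^{1-\eps}\rfloor$, and take $r$ so large that $R(r)\ge2s$. Let $y\in B(s)$. If $N_y=0$, then $y\neq0$ and the first excursion from $0$ that meets $\{y,z\}$ visits $z$. The probability of this is at most the chance that an excursion visits $z$ divided by the chance that it visits $y$, which is $\rho(0,y)/\rho(0,z)\le s/R(r)$. Once the walk is at $y$, each excursion from $y$ visits $z$ with probability at most $2/R(r)$, because $\rho(y,z)\ge R(r)-s$. Hence $P(N_y<s)\le3s/R(r)$.

By Markov's inequality, with probability at least $1-6s/R(r)$ we have $N_y\ge s$ for at least half of the vertices $y\in B(s)$. In that case $\tau_r\ge s|B(s)|/2$ and $|W_{\tau_r}|\ge|B(s)|/2$. So \eqref{cond} gives, for all large $r$,
\begin{equation}\label{lower}
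P\big(\tau_r\ge r^{3-4\eps}\text{ and }|W_{\tau_r}|\ge r^{2-3\eps}\big)\ge1-r^{-\eps/2}.
\end{equation}

{\em Exit time.} Since $\eps$ is arbitrary, \eqref{upper} and \eqref{lower} give $E\tau_r=r^{3+o(1)}$.

{\em Range.} We always have $|W_{\tau_r}|\le|B(r)|$, and \eqref{upper} gives $P(\tau_r>r^{3+\eps})\le r^{-\eps/2}$ for large $r$. Together with \eqref{lower} and the Borel--Cantelli lemma, this shows that almost surely $\tau_r=r^{3+o(1)}$ and $|W_{\tau_r}|=r^{2+o(1)}$ along $r=2^k$. For $\tau_{2^k}\le n<\tau_{2^{k+1}}$ we then have $n=2^{3k+o(k)}$ and $|W_n|=2^{2k+o(k)}$, as required.

{\em Return probability.} Put $r=\lceil(3n)^{1/(3-4\eps)}\rceil$. By \eqref{lower}, $P(\tau_r>2n)\ge\frac12$ for large $n$. In particular the walk is in $B(r)$ at time $n$ with probability at least $\frac12$, so reversibility and Cauchy--Schwarz give
$$
\p_{2n}(0,0)\ge\frac1\Delta\sum_{y\in B(r)}\p_n(0,y)^2\ge\frac1{4\Delta|B(r)|} .
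$$
For the upper bound let $g=\sum_{k=0}^{2n}\p_k(0,0)$. Counting separately the visits to $0$ before and after $\tau_r$, and using the strong Markov property at the first visit after $\tau_r$, we get
$$
g\le EN_0+P(\tau_r\le2n)\,g\le2\Delta r+g/2 .
$$
By the spectral theorem $\p_{2k}(0,0)$ is nonincreasing in $k$, so $\p_{2n}(0,0)\le g/n\le4\Delta r/n$. Letting $\eps\to0$ in the two bounds gives $\p_{2n}(0,0)=n^{-2/3+o(1)}$.
\end{proof}

\section{{\bf Critical Exponents for Intrinsic Balls and Long Paths}}\label{sec:exp}

We now prove Theorem \ref{exp}. The assumption \eqref{tpt} enters only through the following bound, whose proof we postpone to \S\ref{sec:chi}.

\begin{lemma}[\cite{AN}]\label{chi}
There is a constant $K$ such that $\chi(p)\le K/(p_c-p)$ for all $p\in[p_c/2,p_c)$.
\end{lemma}

\subsection{The volume exponent}
We reproduce the argument of \cite{S}.

\begin{proof}[{\bf Proof of part (i) of Theorem \ref{exp}}]
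We may assume $r\ge2$. Starting from critical percolation, close each open edge independently with probability $1/r$. The result is percolation with parameter $p=p_c(1-1/r)$. Each vertex of $B(r)$ stays connected to $0$ with probability at least $(1-1/r)^r\ge\frac14$. Hence $\E|B(r)|\le4\chi(p)\le4Kr/p_c$.
\end{proof}

\subsection{The long path exponent}
The next lemma bounds the effect on $\ell$ of lowering $p$.

\begin{lemma}\label{compare}
For all $r\ge1$ and $p\in[p_c/2,p_c)$,
$$
\sqrt{\ell(r)}\le\sqrt{\ell_p(r)}+C\sqrt{p_c-p} .
$$
\end{lemma}

Before proving it, we use it to finish the proof of the theorem.

\begin{proof}[{\bf Proof of part (ii) of Theorem \ref{exp}}]
Suppose that an open simple path with $2r$ edges starts at $0$. Then $\{0\lr v\}\circ L(v,r)$ occurs for each of its first $r$ vertices $v$. Taking expectations and using the BK inequality, we get for $p<p_c$ that
$$
r\,\ell_p(2r)\le\sum_v\prob_p(0\lr v)\,\ell_p(r)\le\chi(p)\,\ell(r).
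$$
Let $r\ge16K/p_c$ and choose $p=p_c-8K/r$. Then $\chi(p)\le r/8$ by Lemma \ref{chi}, so $\ell_p(2r)\le\ell(r)/8$. Lemma \ref{compare} now gives
$$
\sqrt{\ell(2r)}\le\sqrt{\ell(r)/8}+C/\sqrt r .
$$
In terms of $f(r)=\sqrt{r\ell(r)}$ this says that $f(2r)\le\frac12f(r)+C$. Therefore $f$ is bounded along powers of $2$. Since $\ell$ is nonincreasing, $f$ is bounded on all positive integers.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{compare}}]
Let $\Lambda$ be a finite subgraph of the lattice containing every path of $r$ steps from $0$. Let $H$ be the open cluster of $0$ in $\Lambda$, regarded as a graph. It determines whether $L(0,r)$ occurs. For a possible value $h$ of $H$, let $a(h)$ be the number of edges of $h$, and let $b(h)$ be the number of other edges of $\Lambda$ that touch $h$. Then $\prob_p(H=h)=p^{a(h)}(1-p)^{b(h)}$, and so
$$
\frac{d}{dp}\prob_p(H=h)=Z_p(h)\,\prob_p(H=h),\qquad\text{where }\; Z_p(h)=\frac{a(h)}p-\frac{b(h)}{1-p} .
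$$
Differentiating the finite sum $\sum_h\prob_p(H=h)=1$ twice gives
$$
\E_p\big[Z_p(H)^2\big]=\E_p\Big[\frac{a(H)}{p^2}+\frac{b(H)}{(1-p)^2}\Big]\le C\chi(p).
$$
The inequality holds because $a(H)+b(H)\le\Delta|\C(0)|$ and $p_c/2\le p<p_c<1$. By Cauchy--Schwarz,
$$
\frac{d}{dp}\ell_p(r)=\E_p\big[Z_p(H)\,\one_{L(0,r)}\big]\le C\sqrt{\chi(p)\,\ell_p(r)} .
$$
Since $\ell_p(r)>0$, this and Lemma \ref{chi} give $\frac{d}{dp}\sqrt{\ell_p(r)}\le C(p_c-p)^{-1/2}$. Integrating from $p$ to $p_c$ proves the lemma.
\end{proof}

\subsection{The susceptibility}\label{sec:chi}
The proof shows that $\chi'\ge c\chi^2$. The derivative of $\chi$ counts pairs of distinct clusters at neighboring vertices. We first count such pairs at distant vertices, and then bring the vertices together.

\begin{proof}[{\bf Proof of Lemma \ref{chi}}]
Fix $p\in[p_c/2,p_c)$, write $\chi=\chi(p)<\infty$, and put
$$
D(u,v)=|\C(u)|\,|\C(v)|\,\one_{\{u\nleftrightarrow v\}} .
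$$
Let $w\in\Z^d$. Given $\C(0)=S$, the edges that do not touch $S$ keep their product law. So the conditional expectation of $|\C(w)|\one_{\{0\nleftrightarrow w\}}$ equals $\sum_y\prob_p(w\lr y\text{ by a path avoiding }S)$. If $w\lr y$ but no open path between them avoids $S$, then $\{w\lr v\}\circ\{v\lr y\}$ occurs for some $v\in S$. By the BK inequality, the conditional expectation is therefore at least $\chi-\chi\sum_{v\in S}T(v,w)$. Multiplying by $|S|$ and averaging over $S$ gives
$$
\E_pD(0,w)\ge\chi^2-\chi\sum_{v,x}\prob_p(0\lr v,\,0\lr x)\,T(v,w).
$$
If $0\lr v$ and $0\lr x$, then $\{0\lr u\}\circ\{u\lr v\}\circ\{u\lr x\}$ occurs for some $u$. Using the BK inequality again and summing over $x$, we get
$$
\E_pD(0,w)\ge\chi^2\Big(1-\sum_{u,v}T(0,u)\,T(u,v)\,T(v,w)\Big).
$$
When $\alpha,\beta<d<\alpha+\beta$, the convolution of $(1+|x|)^{-\alpha}$ with $(1+|x|)^{-\beta}$ on $\Z^d$ is $O((1+|x|)^{d-\alpha-\beta})$. Applying this twice, with \eqref{tpt} and $d>6$, shows that the last sum is at most $C(1+|w|)^{6-d}$. We may thus fix $w$, independently of $p$, so that $\E_pD(0,w)\ge\chi^2/2$.

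Fix a lattice path from $0$ to $w$ with edges $e_1,\dots,e_m$, and write $e_i=\{u_i,v_i\}$. In a configuration $\omega$ with $0\nleftrightarrow w$, open these edges one at a time. The edge that first connects $0$ to $w$ joins two distinct clusters, which contain the original clusters of $0$ and of $w$. Hence for every $\omega$,
$$
D(0,w)(\omega)\le\sum_{i=1}^mD(u_i,v_i)\big(\omega\cup\{e_1,\dots,e_{i-1}\}\big).
$$
The law of $\omega\cup\{e_1,\dots,e_{i-1}\}$ is $\prob_p$ conditioned on an event of probability at least $p^m$. By translation invariance it follows that
$$
\chi^2/2\le m\,p^{-m}\sum_{v\sim0}\E_pD(0,v),
$$
where $\sim$ denotes adjacency in the lattice.

Finally, an edge $\{u,v\}$ is pivotal for $\{0\lr x\}$ whenever $0\lr u$, $v\lr x$ and $u\nleftrightarrow v$. Sum Russo's formula over $x$, using Fatou's lemma, and translate $u$ to the origin. At every point where $\chi$ is differentiable this gives
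$$
\chi'\ge\sum_x\sum_{(u,v):\,u\sim v}\prob_p(0\lr u,\ v\lr x,\ u\nleftrightarrow v)=\sum_{v\sim0}\E_pD(0,v)\ge c\chi^2 .
$$
The function $1/\chi$ is positive and nonincreasing on $[p_c/2,p_c)$. By Lebesgue's theorem on monotone functions it is differentiable almost everywhere, and
\[
\frac1{\chi(p)}\ge\int_p^{p_c}\frac{\chi'(q)}{\chi(q)^2}\,dq\ge c\,(p_c-p).\qedhere
\]
\end{proof}

\end{document}
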